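\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\uc}{{\mathbb S}^1}
\newcommand{\Cl}{\CC l}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ve}{\varepsilon}
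\newcommand{\vp}{\varphi}
\newcommand{\hot}{\mathbin{\hat{\otimes}}}
\newcommand{\wBr}{\widehat{\operatorname{Br}}}
\newcommand{\wRBr}{\widehat{\operatorname{BrR}}}
\newcommand{\wH}{\widehat{H}}
\newcommand{\vH}{\check{H}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\To}{\longrightarrow}

\title{Graded Brauer groups of Real groupoids without Haar systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Real graded Brauer group of every locally compact Hausdorff groupoid with involution which is either $\sigma$-compact or has an open range map. The group is identified with a product of three cohomology groups carrying an explicit group law. Neither a Haar system nor second countability is required. The main tool is a Gelfand--Raikov theorem for groupoids. Examples show that the classification fails for non-Hausdorff groupoids, for groupoids that are not locally compact, and for locally compact Hausdorff groupoids that are neither $\sigma$-compact nor open.
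\end{abstract}

\maketitle

\section*{Introduction}

A Dixmier--Douady classification has two halves. One attaches cohomology classes to a bundle of elementary $C^*$-algebras and shows that they determine it up to Morita equivalence. One then has to produce a bundle with prescribed classes. Over a groupoid the first half is formal. The second asks for a continuous representation of a given circle extension on a field of Hilbert spaces, and the usual solution is the regular representation. This is why a Haar system is assumed in the description of the Brauer group by Kumjian, Muhly, Renault and Williams~\cite{KMRW}, and in its identification with $\vH^2(\cG_\bullet,\uc)$ by Tu~\cite[Theorem 1.1(d)]{Tu}.

Moutuou~\cite{Mou} introduced the graded Brauer group $\wRBr(\cG)$ of a \emph{Real groupoid}, that is, a groupoid $\cG$ with an involutive automorphism $\tau$. His main theorem~\cite[Theorem 9.1]{Mou} describes it by cohomology groups in degrees $0$, $1$ and $2$, for $\cG$ locally compact, Hausdorff, second countable and equipped with a Haar system. The last hypothesis is a real restriction. It forces the range map to be open, which already fails for the isotropy bundle of the rotation action of $\uc$ on the plane. Moreover, there are compact groupoids with open range map and no Haar system~\cite[Proposition 2.2]{Dei}.

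In this paper we remove both the Haar system and second countability. Put $\Ga=\cG\rtimes\ZZ_2$, let $\phi:\Ga\To\ZZ_2$ be the projection, and let $w$ be its cohomology class. We prove in Theorem~\ref{thm:main} that \emph{if $\cG$ is locally compact Hausdorff, and is either $\sigma$-compact or has an open range map, then}
\[
\wRBr(\cG)\cong \vH^0(\Ga_\bullet,\ZZ_2)\times\vH^1(\Ga_\bullet,\ZZ_2)\times\vH^2(\Ga_\bullet,\uc_\phi),
\]
\emph{where the right-hand side has the group law}
\begin{equation}\label{eq:law}
\begin{split}
(d,a,c)+(d',a',c')=\bigl(&d+d',\ a+a'+dd'w,\\
&c+c'+\{a,a'\}+\{a+a',dd'w\}\bigr).
\end{split}
\end{equation}
Here $\{a,a'\}$ is the class of $(-1)^{a\smile a'}$. In the $\sigma$-compact case every class is realised by a locally trivial bundle with separable fibres, as in~\cite{Mou}. In particular, every second countable locally compact Hausdorff Real groupoid is covered. The formula also corrects~\cite[Theorem 9.1]{Mou}, where the term of degree $0$ is stated to be a direct summand; see Corollary~\ref{cor:split} and Remark~\ref{rem:circle}.

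One would like the same theorem for all locally compact Hausdorff groupoids. We show that this is false, even for equivalence relations and even when non-separable fibres are allowed. The theorem also becomes false if either the Hausdorff property or local compactness is omitted.

The algebra behind~\eqref{eq:law} goes back to Wall~\cite{Wall} and Donovan and Karoubi~\cite{DK}, and we do not claim it as new. With antilinear symmetries, the three invariants appear in the work of Distler, Freed and Moore~\cite{DFM}, and the law for $d=d'=0$ in that of Gomi~\cite{Gomi}. Karoubi and Weibel~\cite{KW} treat finite-dimensional algebras over Real CW complexes, and Serrano and Uribe~\cite{SU} determine the group law for finite groups. L\"uders, Otto and Waldorf~\cite{LOW} classify super $2$-line bundles over graded Lie groupoids by the same set. Our contribution is the realisation of every class by a bundle of $C^*$-algebras without a Haar system, together with the limits of that statement.

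The realisation rests on Theorem~\ref{thm:embed}: every second countable locally compact Hausdorff groupoid with unit space $X$ is isomorphic to a closed subgroupoid of $X\times\U(\ell^2)\times X$. To prove it we replace the Haar system by invariant measures that are only Borel, but satisfy uniform bounds. They produce discontinuous positive definite functions. Continuity is recovered from the Hahn--Banach theorem, and a representation from Baire's theorem.

\medskip
{\bf General plan.} In Section 1 we define the Dixmier--Douady class and show that it is injective. Section 2 provides the Borel measures, and Section 3 the continuous positive definite functions. The embedding theorem is proved in Section 4 and applied to twists in Section 5. Section 6 contains the main theorem and its corollaries, and Section 7 the counterexamples. Appendix A constructs second countable quotients of a $\sigma$-compact groupoid.

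\medskip
{\bf Preliminaries and conventions.} A \emph{groupoid} is a topological groupoid whose unit space, usually called $X$, is locally compact Hausdorff. From now on \emph{locally compact} includes Hausdorff, and \emph{lcsc} means locally compact and second countable. A groupoid $\Si$ is \emph{open} if its range map $r$ is open. We write $\Si^x=r^{-1}(x)$, $\Si^x_y=\Si^x\cap s^{-1}(y)$ and $\Si|_Z=r^{-1}(Z)\cap s^{-1}(Z)$. For an open cover $\cU=(U_i)$ of $X$, the groupoid $\Si[\cU]$ consists of the triples $(i,g,j)$ with $r(g)\in U_i$ and $s(g)\in U_j$. The group $\U(\ell^2)$ has the strong topology.

Continuous fields are those of~\cite[Chapter 10]{Dix}. A family of sections is \emph{total} if its values span a dense subspace of each fibre. An isometric action on a continuous field of Hilbert spaces is continuous if and only if the coefficients $g\mapsto\langle\xi(r(g)),g\eta(s(g))\rangle$ are continuous for $\xi,\eta$ in a total family of continuous sections. We use the following case of the stabilisation theorem (\cite{MP}, \cite[Proposition 7.4]{Lance}).
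\begin{itemize}
\item[(S)] If $X$ is $\sigma$-compact and $\cH$ is a continuous field of non-zero complex Hilbert spaces over $X$ with a countable total family of continuous sections, then $\cH\otimes\ell^2\cong X\times\ell^2$.
\end{itemize}
From~\cite{Kec} we use Lusin's theorem, the universal measurability of analytic sets, and two selection theorems. First, a continuous map between lcsc spaces has a Borel section over its image. Second, a Borel subset of a product of Polish spaces with countable vertical sections is a countable disjoint union of Borel graphs over Borel sets (Lusin--Novikov).

\section{The graded Brauer group and the Dixmier--Douady class}

Let $\Ga$ be a groupoid and $\phi:\Ga\To\ZZ_2=\{0,1\}$ a continuous homomorphism. A map is called $0$-linear if it is linear, and $1$-linear if it is conjugate-linear. The Clifford algebra $\Cl_1$ is generated by an odd self-adjoint unitary $e$.

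\begin{df}
A \emph{graded D-D (Dixmier--Douady) bundle} over $(\Ga,\phi)$ is a continuous field $\cA$ of graded $C^*$-algebras over $X$, with a continuous action of $\Ga$ by even $\phi(g)$-linear ${}^*$-isomorphisms $\alpha_g:\cA_{s(g)}\To\cA_{r(g)}$. We require $\cA$ to be locally isomorphic to $\cK(\cH)$ or to $\cK(\cH)\hot\Cl_1$, where $\cH$ is a continuous field of non-zero graded Hilbert spaces. The bundle is \emph{standard} if these fields $\cH$ can be taken constant with separable fibre.

A \emph{Morita equivalence} is a continuous field of graded imprimitivity bimodules with a compatible continuous action of $\Ga$ by even $\phi(g)$-linear isometries. The equivalence classes form an abelian monoid $\wBr(\Ga,\phi)$ under the graded tensor product.
\end{df}

For a Real groupoid $(\cG,\tau)$, let $\cG\rtimes\ZZ_2$ be the space $\cG\times\ZZ_2$ with the product $(g,m)(h,n)=(g\tau^m(h),m+n)$, and let $\phi(g,m)=m$. An action of this groupoid as above is an action of $\cG$ together with a compatible Real structure. We therefore put
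\[
\wRBr(\cG):=\wBr(\cG\rtimes\ZZ_2,\phi).
\]
The bundles considered in~\cite{Mou} are the standard ones. (The Real local trivialisations used there are obtained from ordinary ones by adjoining their transforms under the involution.) We shall see that for $\sigma$-compact groupoids the restriction to standard bundles does not change the group.

A \emph{$\phi$-twist} over $\Ga$ is a groupoid $\Si$ with unit space $X$, together with a homomorphism $\Si\To\Ga$ over $X$ which is a locally trivial principal $\uc$-bundle. We require that $(z\sigma)\sigma'=z(\sigma\sigma')$, and that $\sigma(z\sigma')$ be $z(\sigma\sigma')$ if $\phi(\sigma)=0$ and $\bar z(\sigma\sigma')$ if $\phi(\sigma)=1$. A \emph{weight one representation} of $\Si$ is a continuous action by $\phi(\sigma)$-linear isometries on a continuous field of non-zero complex Hilbert spaces, in which $zx$ acts as the scalar $z$ for all $z\in\uc$ and $x\in X$.

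We use the following descriptions of the \v{C}ech groups of $\Ga_\bullet$~\cite[\S5]{Tu}, which may be taken as definitions.
\begin{itemize}
\item $\vH^0(\Ga_\bullet,\ZZ_2)$ consists of the invariant continuous maps $X\To\ZZ_2$.
\item $\vH^1(\Ga_\bullet,\ZZ_2)$ consists of the continuous homomorphisms $\Ga[\cU]\To\ZZ_2$, up to refinement of $\cU$ and coboundaries.
\item $\vH^2(\Ga_\bullet,\uc_\phi)$ consists of the $\phi$-twists over the groupoids $\Ga[\cU]$, up to refinement and isomorphism, with the Baer sum.
\end{itemize}
Let $w\in\vH^1$ be the class of $\phi$. For $a,a'\in\vH^1$, let $\{a,a'\}\in\vH^2$ be the class of the twist defined by the cocycle $(g,h)\mapsto(-1)^{a(g)a'(h)}$. This pairing is bi-additive. It is symmetric, because $a(g)a'(h)+a'(g)a(h)$ is the coboundary of the pointwise product $aa'$. Hence
\begin{equation}\label{eq:even}
(a,c)+(a',c'):=(a+a',\,c+c'+\{a,a'\})
\end{equation}
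defines an abelian group, denoted by $\vH^1\ltimes\vH^2$.

The map $(d,d')\mapsto(dd'w,0)$ is a symmetric $2$-cocycle on $\vH^0$ with values in this group. Indeed, by cutting $X$ into finitely many invariant clopen sets, it is enough to check the cocycle identity on constant functions, where it is immediate. The corresponding extension is the set $\vH^0\times\vH^1\times\vH^2$ with the law~\eqref{eq:law}. We call this abelian group $\wH(\Ga,\phi)$.

The \emph{parity} $d\in\vH^0$ of a bundle $\cA$ is $0$ where the fibre is simple as an ungraded algebra, and $1$ elsewhere. It is a Morita invariant. Suppose that $\cA$ is \emph{even}, that is, $d=0$, and choose isomorphisms $\cA|_{U_i}\cong\cK(\cH_i)$. For $\gamma=(i,g,j)$ in $\Ga[\cU]$, the map $\alpha_g$ is conjugation by a homogeneous $\phi(g)$-linear surjective isometry $u:\cH_{j,s(g)}\To\cH_{i,r(g)}$, which is unique up to $\uc$.

Such a $u$ can be chosen continuously, and of constant degree, near any $\gamma_0$. To see this, take local homogeneous unit sections $\xi,\eta$ whose values at the source and range of $\gamma_0$ correspond under $u$, and put
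\[
u_\gamma\zeta=\alpha_g(\theta_{\zeta,\xi})\eta\big/\|\alpha_g(\theta_{\xi,\xi})\eta\|,
\]
where $\theta_{\zeta,\xi}$ is the rank one operator $\zeta\langle\xi,\cdot\rangle$. So the pairs $(\gamma,u)$ form a $\phi$-twist over $\Ga[\cU]$, and $\gamma\mapsto\deg u$ is a continuous homomorphism. Let $c(\cA)\in\vH^2$ and $a(\cA)\in\vH^1$ be their classes.

\begin{lem}\label{lem:even}
The pair $(a(\cA),c(\cA))$ does not depend on the choices made, and is a complete Morita invariant of even bundles. It takes tensor products to the sum~\eqref{eq:even}.
\end{lem}

\begin{proof}
Let $(\cE,V)$ be a Morita equivalence between even bundles $\cA$ and $\cA'$. Locally write these as $\cK(\cH)$ and $\cK(\cH')$, and take homogeneous unit sections $\xi,\xi'$. The field $\theta_{\xi,\xi}\,\cE\,\theta_{\xi',\xi'}$ has one-dimensional graded fibres, so locally it has a homogeneous unit section $v$. The map $\theta_{\zeta,\zeta'}\mapsto\theta_{\zeta,\xi}\,v\,\theta_{\xi',\zeta'}$ identifies $\cK(\cH',\cH)$ with $\cE$. It is even after reversing the grading of $\cH'$ if necessary, and this changes the degree homomorphism of $\cA'$ only by a coboundary.

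Bimodule automorphisms of $\cK(\cH'_x,\cH_x)$ are scalar. So for every $u$ implementing $\alpha_g$ there is a unique $u'$ implementing $\alpha'_g$ such that $V_g(T)=uTu'^{-1}$. The two have the same degree, and $u\mapsto u'$ is an isomorphism of twists. Hence the invariants agree. The case $\cE=\cA$ gives independence of the choices.

Conversely, suppose the invariants agree. After refining the cover and changing gradings, there is an isomorphism of twists $u\mapsto u'$ that preserves degrees. Then $T\mapsto uTu'^{-1}$ is an even action of $\Ga[\cU]$ on the fields $\cK(\cH'_i,\cH_i)$. The arrows $(i,x,j)$ with $x\in X$ glue these fields to a Morita equivalence over $\Ga$.

Finally, let $\epsilon,\epsilon'$ be the grading operators of $\cH,\cH'$. Identify $\cK(\cH)\hot\cK(\cH')$ with $\cK(\cH\otimes\cH')$ by $T\hot T'\mapsto T\epsilon^{\deg T'}\otimes T'$. Then $\alpha_g\hot\alpha'_g$ is implemented by $W(u,u')=u\otimes u'\epsilon'^{\,\deg u}$, and
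\[
W(u_1,u_1')W(u_2,u_2')=(-1)^{\deg u_1\deg u_2'}\,W(u_1u_2,u_1'u_2').
\]
This is~\eqref{eq:even}.
\end{proof}

For $d\in\vH^0$, let $C_\pm^d$ be the bundle with fibre $\CC$ where $d=0$ and $\Cl_1$ where $d=1$, on which $g$ acts $\phi(g)$-linearly by $1\mapsto1$ and $e\mapsto(\pm1)^{\phi(g)}e$.

\begin{df}
The \emph{D-D class} of a bundle $\cA$ of parity $d$ is
\[
DD(\cA):=\bigl(d,\,a(\cA_0),\,c(\cA_0)\bigr),\qquad\text{where }\cA_0=\cA\hot C_-^d.
\]
\end{df}

\begin{pro}\label{pro:DD}
For every $(\Ga,\phi)$, the map $DD:\wBr(\Ga,\phi)\To\wH(\Ga,\phi)$ is an injective homomorphism. A triple $(d,a,c)$ is in its image if and only if some twist representing $c$ has a weight one representation. If this representation acts on a constant separable field, the triple is the class of a standard bundle.
\end{pro}

\begin{proof}
Identify $\Cl_1\hot\Cl_1$ with $\cK(\CC^{1|1})$ by sending $e\hot1$ and $1\hot e$ to
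\[
F=\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&-i\\i&0\end{pmatrix},
\]
and let $J$ be complex conjugation on $\CC^{1|1}$. The action on $C_+^1\hot C_-^1$ is implemented by $J^{\phi(g)}$, and the action on $C_+^1\hot C_+^1$ by $(FJ)^{\phi(g)}$. Since $J$ is even, $FJ$ is odd, and both have square $1$, these two bundles have invariants $(0,0)$ and $(w,0)$.

It follows that $\cA$ is equivalent to $\cA_0\hot C_+^d$, so $DD$ is injective by Lemma~\ref{lem:even}. Also, $(\cA\hot\cA')_0$ is equivalent to
\[
\cA_0\hot\cA'_0\hot\bigl(C_+^d\hot C_+^{d'}\hot C_-^{d+d'}\bigr).
\]
The bracket has invariants $(dd'w,0)$, which gives~\eqref{eq:law}.

The twist attached to an even bundle has a tautological weight one representation. Conversely, let $\pi$ be a weight one representation on $\cH$ of a twist over $\Ga[\cU]$ representing $c$. We may assume that $a$ is defined on the same cover. Conjugation by $\pi(\sigma)\otimes F^{a(\sigma)}$ is an action of $\Ga[\cU]$ on $\cK(\cH\otimes\CC^{1|1})$. Gluing gives an even bundle over $\Ga$ with invariants $(a,c)$, and we tensor it with $C_+^d$.
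\end{proof}

\section{Borel systems of measures}

In Sections 2 to 4, $\Si$ is an arbitrary lcsc groupoid, and all functions are real-valued. We begin with an observation that will be used several times.

\begin{rem}\label{rem:vague}
Let $g_n\to g$ in $\Si$, and let $\mu_n$ be Radon measures carried by $\Si^{r(g_n)}$ which converge vaguely to $\mu$. Let $f$ be continuous with compact support on the closed set of all $(k,h_1,\dots,h_m)$ with $k\in\{g,g_1,g_2,\dots\}$ and $r(h_i)=r(k)$. Then
\[
\int f(g_n,\cdot)\,d\mu_n^{\otimes m}\To\int f(g,\cdot)\,d\mu^{\otimes m},
\]
as one sees by extending $f$ to an element of $C_c(\Si^{m+1})$. In particular, the translates $g_n^{-1}\mu_n$ converge vaguely to $g^{-1}\mu$.
\end{rem}

A \emph{Borel system} on $\Si$ is a family $(\lambda^x)_{x\in X}$ of Radon measures such that $\lambda^x$ is carried by $\Si^x$, $g\lambda^{s(g)}=\lambda^{r(g)}$ for all $g$, and $x\mapsto\lambda^x(B)$ is Borel for every Borel set $B$. Full support is not required. The proof of the next lemma adapts the lacunary sections of Kechris~\cite{Kec92} and Ramsay~\cite{Ram}. What matters for us is that the constants do not depend on $Z$.

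\begin{lem}\label{lem:system}
Suppose that $X$ is compact, and let $V$ be a neighbourhood of $X$ in $\Si$. There are constants $C_L$, indexed by the compact sets $L\subset\Si$, with the following property. For every compact $Z\subset X$ there is a Borel system $\lambda$ on $\Si|_Z$ such that
\[
\lambda^x(V)\geq1\quad\text{and}\quad\lambda^x(L)\leq C_L
\]
for all $x\in Z$ and all compact $L$.
\end{lem}

\begin{proof}
Choose a compact symmetric neighbourhood $W$ of $X$ with $W^3\subset V$. Choose a continuous function $0\le b\le1$ that is supported in $W$ and equals $1$ on a neighbourhood $W_0$ of $X$. Call an open set $B\subset\Si$ \emph{small} if $B^{-1}B\subset W_0$. Every point has a small neighbourhood. Let $C_L$ be the least number of small sets needed to cover $L$.

\emph{Measures on the isotropy groups.} Let $\beta_t$ be the left Haar measure of $\Si^t_t$ with $\int b\,d\beta_t=1$. Then $\beta_t(W_0)\leq1\leq\beta_t(W)$. By invariance $\beta_t(B)\le1$ for small $B$, so $\beta_t(L)\leq C_L$.

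We check that $\beta_t$ depends on $t$ in a Borel way. The set of $t$ for which $\Si^t_t$ meets a given compact set is closed. So $t\mapsto\Si^t_t$ is Borel for the Fell topology on the closed subsets of $\Si$. If $\Si^{t_n}_{t_n}\to\Si^t_t$ in that topology, any vague limit point of $(\beta_{t_n})$ is carried by $\Si^t_t$, gives $b$ the integral $1$, and is left invariant by Remark~\ref{rem:vague}. It is therefore $\beta_t$. Thus $\beta_t$ is a continuous function of $\Si^t_t$, and a Borel function of $t$.

\emph{A Borel net in $Z$.} For $x\in Z$ put $R(x)=Z\cap s(W\cap\Si^x)$. This defines a compact, reflexive and symmetric relation $R$ on $Z$. Call a set \emph{separated} if no two distinct points of it are related. If $B$ is small, $s(B\cap\Si^x)$ meets a separated set in at most one point. In particular, a separated set meets each $R(x)$ in a finite set and each orbit in a countable set.

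Embed $Z$ in $[0,1]^\NN$ and order it lexicographically. Every non-empty compact subset has a least element, and the relation $<$ is $\sigma$-compact. Let $N_1,N_2,\dots$ be compact subsets of $Z$ whose interiors form a base of $Z$, and put
\[
T_k=\{t\in N_k\mid t=\min(R(t)\cap N_k)\}.
\]
This set is separated. It is Borel, because $N_k\setminus T_k$ is the projection of a $\sigma$-compact set.

Every $x\in Z$ is related to a point of some $T_k$. Indeed, the set
\[
(W^2\cap\Si^x)\setminus\bigl(\Si^x_x\cdot\operatorname{int}W\bigr)
\]
is compact, and its image under $s$ does not contain $x$. Choose $N_k\ni x$ disjoint from that image. Then $R(R(x))\cap N_k=R(x)\cap N_k$, and the least element of this set lies in $T_k$.

Put $S_0=\emptyset$ and $S_k=S_{k-1}\cup(T_k\setminus R(S_{k-1}))$. By induction $S_k$ is separated, and it is Borel by the Lusin--Novikov theorem. So $S=\bigcup_kS_k$ is a separated Borel set with $R(R(S))=Z$.

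\emph{The system.} For $x\in Z$ define
\[
\lambda^x=\sum_{t\in S\cap s(\Si^x)}g_t\beta_t,\qquad g_t\in\Si^x_t.
\]
The measure $g_t\beta_t$ does not depend on the choice of $g_t$, so the family is invariant. It is Borel, by the Lusin--Novikov theorem and the existence of a Borel section of $(r,s)$. If $B$ is small, at most one $t$ contributes to $\lambda^x(B)$, and we may take $g_t\in B$. Hence $\lambda^x(B)\leq\beta_t(W_0)\leq1$, and $\lambda^x(L)\leq C_L$. Finally, some $g_t$ can be taken in $W^2$, so $\lambda^x(W^3)\geq\beta_t(W)\geq1$.
\end{proof}

Given such a system, the bounded Borel functions on $\Si|_Z$ with compact support form a ${}^*$-algebra under
\[
u*v(g)=\int u(h)v(h^{-1}g)\,d\lambda^{r(g)}(h),\qquad u^*(g)=u(g^{-1}).
\]
If $v$ is continuous, then $u*v$ is continuous on every fibre of $r$, by dominated convergence.

\section{Construction of positive definite functions}

A function $\psi$ on $\Si$ is \emph{positive definite} if $(g,h)\mapsto\psi(g^{-1}h)$ is a symmetric positive semidefinite kernel on every $\Si^x$. Every $u*u^*$ as above is positive definite, since
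\[
u*u^*(g^{-1}h)=\int u(g^{-1}k)u(h^{-1}k)\,d\lambda^{r(g)}(k).
\]
All norms of functions in this section and the next are supremum norms.

\begin{df}
A function $\psi$ on $\Si$ is \emph{nearly continuous} if, for every finite Borel measure $\mu$ on $X$ and every $\ve>0$, there is a compact set $A\subset X$ such that $\mu(X\setminus A)<\ve$ and the restriction of $\psi$ to $\Si|_A$ is continuous.

Let $\cP(\Si)$ be the convex cone of bounded, compactly supported, nearly continuous, positive definite functions. Let $\cQ(\Si)$ be the set of elements of $C_0(\Si)$ that are uniform limits of elements of $\cP(\Si)$.
\end{df}

Thus $\cQ(\Si)$ is a closed convex cone of continuous positive definite functions. It is not yet clear that it is non-zero. For a finite measure $\nu$ on $\Si$ we have
\begin{equation}\label{eq:nu}
\nu(\Si\setminus\Si|_A)\leq(r_*\nu+s_*\nu)(X\setminus A),
\end{equation}
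so nearly continuous functions are universally measurable.

\begin{lem}\label{lem:ops}
\begin{itemize}
\item[(a)] A bounded Borel function with compact support which is continuous on every $\Si^x$ is nearly continuous.
\item[(b)] For compact $Z\subset X$, extension by zero maps $\cP(\Si|_Z)$ into $\cP(\Si)$.
\item[(c)] Let $\chi$ be a bounded Borel function on $X$. Let $\theta:X\To\Si$ be a Borel section of $r$ such that $\theta(X)\setminus X$ is relatively compact. If $\psi$ belongs to $\cP(\Si)$, then so does
\[
g\longmapsto\chi(r(g))\,\chi(s(g))\,\psi\bigl(\theta(r(g))^{-1}g\,\theta(s(g))\bigr).
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $K$ be a compact neighbourhood of the support of the function $\psi$, and let $G(x)$ be the graph of $\psi$ over $K\cap\Si^x$. It is a compact subset of $K\times\RR$. The set of $x$ for which $G(x)$ meets a given open set is analytic. So $G$ is a universally measurable map to the space of compact subsets of $K\times\RR$, with the Vietoris topology. By Lusin's theorem, $G$ is continuous on a compact set $A$ with $\mu(X\setminus A)<\ve$. Then $\bigcup_{x\in A}G(x)$ is compact. This union is the graph of $\psi$ over $K\cap r^{-1}(A)$. Hence $\psi$ is continuous there, and so on $r^{-1}(A)$.

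(b) Take for $A$ the union of a suitable compact subset of $Z$ and a large compact subset of $X\setminus Z$.

(c) Only near continuity needs proof. Choose a compact set $A'$ for $\psi$, the measure $(s\circ\theta)_*\mu$ and $\ve/2$. By Lusin's theorem there is a compact $A\subset(s\circ\theta)^{-1}(A')$ with $\mu(X\setminus A)<\ve$ on which $\theta$ and $\chi$ are continuous.
\end{proof}

The next lemma says that positivity over a compact set of units persists approximately over a neighbourhood. Its proof is a uniform version of Godement's square root argument~\cite{God}.

\begin{lem}\label{lem:stable}
Let $A\subset X$ be compact, and let $f=f^*\in C_c(\Si)$ be positive definite on $\Si|_A$. For every $\ve>0$ there are a compact neighbourhood $Z$ of $A$ and $\psi\in\cP(\Si|_Z)$ such that $|f-\psi|\leq\ve$ on $\Si|_Z$.
\end{lem}

\begin{proof}
We may assume $\|f\|\leq1$. Let $Z_n$ be compact neighbourhoods of $A$ decreasing to $A$. Replacing $\Si$ by $\Si|_{Z_1}$, we may assume that $X$ is compact. Put $\delta=\ve/4$, and choose a compact neighbourhood $V$ of $X$ with
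\begin{equation}\label{eq:V}
|f(r(v))+f(s(v))-2f(v)|\leq\delta^2\qquad(v\in V).
\end{equation}
Lemma~\ref{lem:system} gives constants $C_L$ and Borel systems $\lambda_n$ on $\Si|_{Z_n}$. Let $M=C_{\supp f}$. Choose a real polynomial $p$ so close to $(t+\delta^2)^{-1/2}$ on $[0,M]$ that $\rho(t)=1-tp(t)^2$ satisfies
\begin{equation}\label{eq:rho}
|\rho(t)|\leq2\quad\text{and}\quad\sqrt t\,|\rho(t)|\leq\delta\qquad(0\leq t\leq M).
\end{equation}
Let $\psi_n$ be the value of the polynomial $t^2p(t)^2$ at $f$ in the convolution algebra of $(\Si|_{Z_n},\lambda_n)$. It is the square of a self-adjoint element, and it has the form $u*f$. So $\psi_n\in\cP(\Si|_{Z_n})$ by Lemma~\ref{lem:ops}(a). The supports of the $\psi_n$ lie in a fixed compact set.

Suppose that for every $n$ there is $g_n\in\Si|_{Z_n}$ with $|f(g_n)-\psi_n(g_n)|>\ve$. Passing to a subsequence, we have $g_n\to g\in\Si|_A$ and $\mu_n:=\lambda_n^{r(g_n)}\to\mu$ vaguely. Put $x=r(g)$. The measure $\mu$ is carried by $E=\Si^x\cap s^{-1}(A)$. By Remark~\ref{rem:vague}, $g^{-1}\mu=\lim\lambda_n^{s(g_n)}$. As $V$ is compact, this gives $\mu(gV)\geq1$. Similarly, every $h\in\supp\mu$ is a limit of points $h_n\in\supp\mu_n$, and $h^{-1}\mu=\lim\lambda_n^{s(h_n)}$. Therefore
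\begin{equation}\label{eq:schur}
\int|f(h^{-1}k)|\,d\mu(k)\leq M\qquad(h\in\supp\mu).
\end{equation}

Since $f$ is positive definite on $\Si|_A$, there is a continuous map $h\mapsto e_h$ from $E$ to the unit ball of a real Hilbert space $H$ with $\langle e_h,e_k\rangle=f(h^{-1}k)$. For compactly supported $u\in L^2(\mu)$ put $Bu=\int u(h)e_h\,d\mu(h)$. By~\eqref{eq:schur} and Schur's test, $B$ extends to an operator $L^2(\mu)\To H$ with $\|B\|^2\leq M$. Its adjoint is $(B^*v)(h)=\langle e_h,v\rangle$. Put $D=BB^*$, so that $0\le D\le M$.

For $m\geq1$, the value at $g_n$ of the $(m+1)$-st convolution power of $f$ is
\[
\int f(h_1)f(h_1^{-1}h_2)\cdots f(h_m^{-1}g_n)\,d\mu_n(h_1)\cdots d\mu_n(h_m).
\]
By Remark~\ref{rem:vague} this tends to the same integral for $g$ and $\mu$, which is $\langle e_x,D^me_g\rangle$. Consequently
\[
f(g_n)-\psi_n(g_n)\To\langle e_x,\rho(D)e_g\rangle.
\]
Let $u$ be the indicator function of $gV$ divided by $\mu(gV)$. Then $\|u\|_2\leq1$, and $\|Bu-e_g\|\leq\delta$ by~\eqref{eq:V}. By~\eqref{eq:rho} we have $\|\rho(D)\|\leq2$ and $\|\rho(D)B\|^2=\|D\rho(D)^2\|\leq\delta^2$. Hence $\|\rho(D)e_g\|\leq3\delta<\ve$, a contradiction.
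\end{proof}

For $\ve>0$, let $\cP_\ve$ be the convex set of all $f\in C_c(\Si)$ at distance less than $\ve$ from $\cP(\Si)$.

\begin{lem}\label{lem:dense}
For every $\ve>0$ and every finite Borel measure $\nu$ on $\Si$, the closure of $\cP_\ve$ in $L^1(\nu)$ contains $\cP(\Si)$.
\end{lem}

\begin{proof}
Let $\psi\in\cP(\Si)$ and $\delta>0$. By~\eqref{eq:nu} there is a compact $A$ such that $\nu(\Si\setminus\Si|_A)<\delta$ and $\psi$ is continuous on $\Si|_A$. Extend this restriction to $f_0=f_0^*\in C_c(\Si)$ with $\|f_0\|\leq\|\psi\|$. Apply Lemma~\ref{lem:stable} to $f_0$ and $\ve/2$, obtaining $Z$ and $\psi_0$. Let $\chi:X\To[0,1]$ be continuous, equal to $1$ on $A$ and to $0$ outside $Z$. The function $f=(\chi\circ r)(\chi\circ s)f_0$ is within $\ve/2$ of $(\chi\circ r)(\chi\circ s)\psi_0$, which lies in $\cP(\Si)$ by Lemma~\ref{lem:ops}. So $f\in\cP_\ve$. Since $f=\psi$ on $\Si|_A$, we have $\int|f-\psi|\,d\nu\leq2\delta\|\psi\|$.
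\end{proof}

By a \emph{test} on a function $\psi$ we mean an inequality
\[
\sup_{y\in Y}\Bigl|\sum_{l=1}^nt_l\,\psi(\kappa_l(y))-b(y)\Bigr|<\eta,
\]
where $Y$ is an lcsc space, the $\kappa_l:Y\To\Si$ are proper continuous maps, $t_l\in\RR$, $b\in C_0(Y)$ and $\eta>0$. The proof of the following result follows the successive approximations of Michael's selection theorem~\cite{Mic}. Invariant partitions of unity are not available here, and duality takes their place.

\begin{pro}\label{pro:tests}
If an element of $\cP(\Si)$ passes finitely many given tests, then so does an element of $\cQ(\Si)$.
\end{pro}

\begin{proof}
Rescale the tests and take the disjoint union $Y$ of their spaces. They become a single inequality $\|T\psi-b\|<1$, where $T$ is a linear operator that maps $C_0(\Si)$ boundedly to $C_0(Y)$. We claim that, for $\psi\in\cP(\Si)$ and $\ve>0$,
\begin{equation}\label{eq:HB}
\inf_{f\in\cP_\ve}\|Tf-b\|\leq\|T\psi-b\|.
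\end{equation}
Let $m$ be the infimum; we may assume $m>0$. By the Hahn--Banach theorem there is a signed measure $\omega$ of norm $1$ on $Y$ with $\int(Tf-b)\,d\omega\geq m$ for all $f\in\cP_\ve$. Let $\nu$ be the sum of the measures $|t_l|(\kappa_l)_*|\omega|$ over all terms of all the tests. Then
\[
m\leq\|T\psi-b\|+\int|f-\psi|\,d\nu\qquad(f\in\cP_\ve),
\]
and Lemma~\ref{lem:dense} proves the claim.

Now apply~\eqref{eq:HB} with $T$ the identity and $b\in\cP_\ve$. It shows that every element of $\cP_\ve$ is at distance less than $\ve$ from an element of $\cP_{\ve/2}$. Iterating gives a Cauchy sequence whose limit is in $\cQ(\Si)$. So every element of $\cP_\ve$ is within $2\ve$ of $\cQ(\Si)$. For the original $T$ and $b$ we obtain
\[
\inf_{\vp\in\cQ(\Si)}\|T\vp-b\|\leq\|T\psi-b\|+2\ve\|T\|,
\]
which is less than $1$ for small $\ve$.
\end{proof}

\begin{cor}\label{cor:peak}
Let $Z\subset X$ and $L\subset\Si\setminus X$ be compact. There is $\vp\in\cQ(\Si)$ with $\vp>2/3$ on $Z$ and $|\vp|<1/3$ on $L$.
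\end{cor}

\begin{proof}
Choose $u\in C_c(\Si|_Z)$ equal to $1$ on a neighbourhood $V$ of $Z$ in $\Si|_Z$, and such that $(\supp u)(\supp u)^{-1}$ misses $L$. For a Borel system given by Lemma~\ref{lem:system}, the function $\psi=u*u^*$ belongs to $\cP(\Si|_Z)$, is at least $1$ on $Z$, and vanishes on $L\cap\Si|_Z$. Apply Lemma~\ref{lem:ops}(c) with $\chi=\psi^{-1/2}$ on $Z$ and $\theta$ the identity, and extend by zero. The result is an element of $\cP(\Si)$ equal to $1$ on $Z$ and to $0$ on $L$. Now use Proposition~\ref{pro:tests}.
\end{proof}

\section{Intermediate embedding theorem}

The aim of this section is the following form of the Gelfand--Raikov theorem.

\begin{thm}\label{thm:embed}
For every lcsc groupoid $\Si$ there is a continuous homomorphism $\pi:\Si\To\U(\ell^2)$ such that $(r,\pi,s):\Si\To X\times\U(\ell^2)\times X$ is a closed embedding.
\end{thm}

Corollary~\ref{cor:peak} is not enough for this. If $r$ is not open, an arrow in $\Si^x$ need not be approached by arrows in the nearby fibres, so there is no evident continuous section through the corresponding vector. We shall use a generic positive definite matrix of functions, for which every such vector is approximated by vectors attached to units.

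Let $\Lambda=\NN\times\Si\times\NN$, with the product $(i,g,j)(j,h,k)=(i,gh,k)$. For a function $\Phi$ on $\Lambda$ write $\Phi_{ij}(g)=\Phi(i,g,j)$. If $\Phi$ is positive definite, let $H_x$ be the real Hilbert space generated by vectors $[g,i]$, for $g\in\Si^x$ and $i\in\NN$, with
\[
\langle[g,i],[h,j]\rangle=\Phi_{ij}(g^{-1}h).
\]
The groupoid $\Si$ acts isometrically on these spaces by $g[h,j]=[gh,j]$. Put $\xi_j(x)=[x,j]$, and
\[
\Delta_\Phi(g,i,j,t):=\|[g,i]-t\xi_j(r(g))\|^2=\Phi_{ii}(s(g))-2t\,\Phi_{ji}(g)+t^2\Phi_{jj}(r(g)).
\]

\begin{lem}\label{lem:generic}
The following subsets of $\cQ(\Lambda)$ are open and dense.
\begin{itemize}
\item[(a)] For $i\in\NN$, $\eta>0$ and compact $K\subset\Si$: the set of $\Phi$ such that for every $g\in K$ there are $j\in\NN$ and $t\in\RR$ with $\Delta_\Phi(g,i,j,t)<\eta$.
\item[(b)] For compact sets $\emptyset\ne Z\subset X$ and $L\subset\Si\setminus X$: the set of $\Phi$ such that $\min_Z\Phi_{jj}>\max_L|\Phi_{jj}|$ for some $j$. (The maximum is $0$ if $L$ is empty.)
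\end{itemize}
\end{lem}

\begin{proof}
(a) Finitely many pairs $(j,t)$ suffice for all $g\in K$, so the set is open. Let $\Phi\in\cQ(\Lambda)$ and $0<\ve<\eta/8$. Cover $K$ by compact sets $K_1,\dots,K_m$ such that
\[
\Phi_{ii}(s(g))-2\Phi_{ii}(h^{-1}g)+\Phi_{ii}(s(h))\leq\eta/2
\]
whenever $g,h\in K_k$ have the same range. Choose $\Psi\in\cP(\Lambda)$ with $\|\Psi-\Phi\|<\ve$, and $n\geq i$ such that $\Psi_{jl}=0$ if $\max(j,l)>n$. Let $\sigma_k:r(K_k)\To K_k$ be Borel sections of $r$.

For $t\geq1$ we apply Lemma~\ref{lem:ops}(c) to $\Psi$. At the units $(n+k,x,n+k)$ with $1\le k\le m$ and $x\in r(K_k)$, let $\theta$ take the value $(n+k,\sigma_k(x),i)$ and $\chi$ the value $1/t$. At all other units, let $\theta$ be the identity and $\chi=1$. The resulting $\Psi'\in\cP(\Lambda)$ satisfies $\|\Psi'-\Psi\|\leq\|\Psi\|/t$. Fix $t$ so large that $\|\Psi'-\Phi\|<\ve$. For $g\in K_k$ and $h=\sigma_k(r(g))$,
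\[
0\leq\Delta_{\Psi'}(g,i,n+k,t)=\Psi_{ii}(s(g))-2\Psi_{ii}(h^{-1}g)+\Psi_{ii}(s(h))\leq\eta/2+4\ve.
\]
Thus $\Psi'$ passes the $m+1$ tests
\[
\|\Psi'-\Phi\|<\ve,\qquad\sup_{g\in K_k}|\Delta_{\Psi'}(g,i,n+k,t)|<\eta.
\]
By Proposition~\ref{pro:tests}, so does an element of $\cQ(\Lambda)$. This proves density.

(b) The set is clearly open. Given $\Phi$ and $t>0$, choose $j$ with $\|\Phi_{jj}\|<t/6$, which is possible since $\Phi\in C_0(\Lambda)$. Add $t\vp$ to the entry $\Phi_{jj}$, where $\vp$ is given by Corollary~\ref{cor:peak}. The result lies in the set, at distance $t\|\vp\|$ from $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Let $K$, $Z$ and $L$ run through compact exhaustions of $\Si$, $X$ and $\Si\setminus X$, and let $i$ and $1/\eta$ run through the positive integers. By Baire's theorem, some $\Phi$ lies in all the corresponding sets of Lemma~\ref{lem:generic}.

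By (a), the sections $\xi_j$ are total. Their inner products are continuous, so they make $(H_x)$ into a continuous field. The action of $\Si$ is continuous, because its coefficients with respect to the $\xi_j$ are the functions $\Phi_{ij}\in C_0(\Si)$. By (b), every $H_x$ is non-zero and every isotropy group acts faithfully.

Complexify the field, tensor it with $\ell^2$, and trivialise it by (S). We obtain a continuous homomorphism $\pi:\Si\To\U(\ell^2)$ that is injective on the isotropy groups, so $(r,\pi,s)$ is injective. There is still a total family of continuous sections whose coefficients vanish at infinity. If $g_n\to\infty$ in $\Si$ and $(r,\pi,s)(g_n)\to(x,u,y)$, then $\langle\zeta(x),u\zeta'(y)\rangle=0$ for all $\zeta,\zeta'$ in this family, which is absurd. Hence $(r,\pi,s)$ is a closed map.
\end{proof}

\section{Representations of twists}

We now drop second countability. For open groupoids, the difficulty described after Theorem~\ref{thm:embed} does not arise. The next lemma is a variant of the theorem of Douady and dal Soglio-H\'erault~\cite[Appendix C]{FD}.

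\begin{lem}\label{lem:GNS}
Let $\vp$ be a continuous real positive definite function on an open groupoid $\Si$. Let $H_x$ be the real Hilbert space generated by vectors $[g]$, $g\in\Si^x$, with $\langle[g],[h]\rangle=\vp(g^{-1}h)$. Then $(H_x)$ has the structure of a continuous field for which the action $g[h]=[gh]$ is continuous.
\end{lem}

\begin{proof}
A \emph{patch} $P$ over an open set $U\subset X$ consists of real numbers $t_1,\dots,t_n$ and open sets $O_1,\dots,O_n\subset\Si$ with $U\subset r(O_k)$. For $y\in U$ put
\[
P(y)=\Bigl\{\sum_kt_k[h_k]\Bigm|h_k\in O_k\cap\Si^y\Bigr\}.
\]
Given $v=\sum t_k[g_k]\in P(x)$, we may shrink the $O_k$ around the $g_k$ and replace $U$ by $U\cap\bigcap r(O_k)$, which is again an open neighbourhood of $x$. By continuity of $\vp$, this makes the sets $P(y)$ uniformly bounded and of diameter as small as we like.

Call a section $\xi$ over an open set \emph{$\ve$-regular} if every point of that set has a neighbourhood $U$ carrying a patch $P$ with $\|\xi(y)-v\|\leq\ve$ for all $y\in U$ and $v\in P(y)$. Call $\xi$ \emph{regular} if it is $\ve$-regular for all $\ve>0$. The regular sections over $X$ form a $C(X)$-module.

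Let $\xi,\eta$ be regular. Near a given $g_0$, the coefficient $\langle\xi(r(g)),g\eta(s(g))\rangle$ is approximated, as well as we like, by sums $\sum t_kt'_l\,\vp(h_k^{-1}gh'_l)$. Here $h_k$ and $h'_l$ can be taken arbitrarily close to fixed arrows when $g$ is close to $g_0$. So the coefficient is continuous. It remains to show that the values of regular sections are dense in each $H_x$.

Let $\xi$ be $\ve$-regular over a $\sigma$-compact open set. Shrink the patches witnessing this until all $P(y)$ have diameter at most $\ve/4$, and choose arbitrary sections $\xi_j(y)\in P_j(y)$. For a locally finite partition of unity $(\chi_j)$ subordinate to their domains, put $\xi'=\sum\chi_j\xi_j$. Then $\|\xi'-\xi\|\leq\ve$. Moreover $\xi'$ is $\ve/2$-regular, as one sees near a point $x$ from the patch $\sum_j\chi_j(x)P_j$. Iterating, we find a regular section within $2\ve$ of $\xi$.

Every finite sum $\sum t_k[g_k]\in H_x$ is the value at $x$ of an $\ve$-regular section over a $\sigma$-compact open neighbourhood of $x$. Approximating this section as above and multiplying by a cut-off function completes the proof.
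\end{proof}

\begin{thm}\label{thm:twist}
Let $\Ga$ be a locally compact groupoid which is $\sigma$-compact or open. Then every $\phi$-twist $\Si$ over $\Ga$ has a weight one representation. If $\Ga$ is $\sigma$-compact, there is one on $X\times\ell^2$.
\end{thm}

\begin{proof}
The groupoid $\Si$ is locally compact, and it is $\sigma$-compact or open along with $\Ga$. We first find a continuous isometric action of $\Si$ on a continuous field $\cR_0$ of real Hilbert spaces, in which every circle $\uc x$ acts faithfully.

Suppose that $\Si$ is $\sigma$-compact. Extend the function $zx\mapsto z$ from the closed set $\uc X$ to a continuous complex function on $\Si$. Lemma~\ref{lem:quotient} then gives a homomorphism from $\Si$ to an lcsc groupoid which is injective on each circle. Compose it with the homomorphism of Theorem~\ref{thm:embed}, and let $\cR_0$ be $X\times\ell^2$, regarded as a real field.

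Suppose that $\Si$ is open, and let $x\in X$ and $z\neq1$. A $\sigma$-compact open neighbourhood of $zx$ generates a $\sigma$-compact subgroupoid $\Si_0$. It is an open subset of $\Si$, because multiplication is open. By Lemma~\ref{lem:quotient} there is a proper homomorphism from $\Si_0$ to an lcsc groupoid that separates $zx$ from $x$. Pulling back a function from Corollary~\ref{cor:peak}, we get a positive definite $\vp\in C_0(\Si_0)$ with $\vp(zx)\neq\vp(x)$.

The extension of $\vp$ by zero is continuous on $\Si$. It is positive definite, since its kernel on each $\Si^y$ is block diagonal with respect to the cosets $g\Si_0$ and vanishes elsewhere. In the field of Lemma~\ref{lem:GNS}, the arrow $zx$ acts non-trivially. Let $\cR_0$ be the direct sum of these fields over all pairs $(x,z)$.

In both cases, let $\rho$ be the action on $\cR=\bigoplus_{n\geq1}\cR_0^{\otimes n}$, with tensor products over $\RR$. The characters of $\uc x$ occurring in the complexification of $\cR_{0,x}$ form a symmetric subset of $\ZZ$, which generates $\ZZ$ by faithfulness. So the character $1$ occurs in the complexification of $\cR_x$. Hence the orthogonal projection
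\[
p_x=\frac1\pi\int_0^{2\pi}\cos t\;\rho(e^{it}x)\,dt,
\]
which corresponds to the characters $\pm1$, is non-zero. The family $(p_x)$ preserves continuous sections, so its ranges form a continuous field $\cH$.

On $\cH_x$ we have $\rho(e^{it}x)=\cos t+\sin t\,\rho(ix)$. Thus $\rho(ix)$ makes $\cH$ into a field of complex Hilbert spaces on which $zx$ acts as $z$. By the axioms of a $\phi$-twist, $\rho(\sigma)$ maps $\cH_{s(\sigma)}$ onto $\cH_{r(\sigma)}$ and is $\phi(\sigma)$-linear. This is a weight one representation. In the $\sigma$-compact case $\cH$ has a countable total family of continuous sections, and (S) applies to $\cH\otimes\ell^2$.
\end{proof}

\section{The main isomorphism}

We can now state the main result of the paper.

\begin{thm}\label{thm:main}
Let $\Ga$ be a locally compact Hausdorff groupoid which is $\sigma$-compact or open, and let $\phi:\Ga\To\ZZ_2$ be a continuous homomorphism. Then
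\[
DD:\wBr(\Ga,\phi)\To\vH^0(\Ga_\bullet,\ZZ_2)\times\vH^1(\Ga_\bullet,\ZZ_2)\times\vH^2(\Ga_\bullet,\uc_\phi)
\]
is an isomorphism of abelian groups for the law~\eqref{eq:law}. If $\Ga$ is $\sigma$-compact, every class contains a standard bundle.

In particular, $\wRBr(\cG)\cong\wH(\cG\rtimes\ZZ_2,\phi)$ for every locally compact Hausdorff Real groupoid $\cG$ which is $\sigma$-compact or open.
\end{thm}

Before proving it we draw two consequences. The first removes the Haar system from the ungraded classification of~\cite{KMRW,Tu}.

\begin{cor}
For $(\Ga,\phi)$ as in Theorem~\ref{thm:main}, the Morita equivalence classes of ungraded D-D bundles form a group isomorphic to $\vH^2(\Ga_\bullet,\uc_\phi)$. For $\phi=0$ this reads $\operatorname{Br}(\Ga)\cong\vH^2(\Ga_\bullet,\uc)$.
\end{cor}

\begin{proof}
A trivially graded bundle has a class of the form $(0,0,c)$. Conversely, forgetting the grading of an even bundle does not change $c$, so every $c$ occurs. For trivially graded bundles with the same $c$, the equivalence built in Lemma~\ref{lem:even} is trivially graded. Finally, the fields that are locally of the form $\cK(\cH)$ are the fields of elementary $C^*$-algebras satisfying Fell's condition~\cite[\S10.7]{Dix}, and these are the fields used to define $\operatorname{Br}(\Ga)$.
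\end{proof}

The second concerns direct sum decompositions.

\begin{cor}\label{cor:split}
Let $\cG$ be a Real groupoid as in Theorem~\ref{thm:main}. Put $\Ga=\cG\rtimes\ZZ_2$, and suppose that $\vH^0(\Ga_\bullet,\ZZ_2)=\ZZ_2$.
\begin{itemize}
\item[(a)] The parity homomorphism $\wRBr(\cG)\To\ZZ_2$ splits if and only if $w=0$.
\item[(b)] If $\tau$ fixes a unit $x$, then
\[
\wRBr(\cG)\cong\ZZ_8\oplus\bigl(\widetilde H^1\ltimes\widetilde H^2\bigr),
\]
where $\widetilde H^1\subset\vH^1(\Ga_\bullet,\ZZ_2)$ and $\widetilde H^2\subset\vH^2(\Ga_\bullet,\uc_\phi)$ are the kernels of restriction to the subgroup $\{x\}\times\ZZ_2$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The second component of $2(1,a,c)$ is $w$, and $2(1,0,0)=(0,w,0)$.

(b) The map $\phi$ retracts $\Ga$ onto $\{x\}\times\ZZ_2$. So restriction $\wH(\Ga,\phi)\To\wH(\ZZ_2,\mathrm{id})$ is a split surjection, with kernel $\widetilde H^1\ltimes\widetilde H^2$. For the group $\ZZ_2$, each of the three cohomology groups has order $2$, and $4(1,0,0)=(0,0,\{w,w\})\neq0$. Hence $\wH(\ZZ_2,\mathrm{id})\cong\ZZ_8$.
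\end{proof}

\begin{rem}\label{rem:circle}
Let $\cG$ be the circle, regarded as a space, with the antipodal involution. Then $\Ga$ is equivalent to the quotient circle, so $\vH^1=\{0,w\}$ with $w\neq0$, and $\vH^2=0$. Hence $\wRBr(\cG)\cong\ZZ_4$, as Karoubi and Weibel~\cite[\S3]{KW} found for finite-dimensional algebras. The formula of~\cite[Theorem 9.1]{Mou} would give this group a direct summand $\ZZ_2$. So the direct sum in that formula has to be replaced by an extension, even for compact spaces.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{pro:DD}, $DD$ is an injective homomorphism. Let $(d,a,c)$ be given, and represent $c$ by a $\phi$-twist over some $\Ga[\cU]$. The groupoid $\Ga[\cU]$ is locally compact, and it is open if $\Ga$ is. If $\Ga$ is $\sigma$-compact, we refine $\cU$ to a countable cover by $\sigma$-compact open sets, and then $\Ga[\cU]$ is $\sigma$-compact.

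By Theorem~\ref{thm:twist} the twist has a weight one representation, which in the $\sigma$-compact case acts on a constant separable field. Proposition~\ref{pro:DD} then gives a bundle of class $(d,a,c)$, standard in the $\sigma$-compact case. For the last assertion, $\cG\rtimes\ZZ_2$ inherits each of the hypotheses from $\cG$.
\end{proof}

\section{Examples: the role of the hypotheses}

\begin{thm}
The map $DD$ fails to be surjective for some Real groupoid of each of the following kinds:
\begin{itemize}
\item[(a)] locally compact Hausdorff and principal, but neither $\sigma$-compact nor open;
\item[(b)] second countable and \'etale over a manifold, but not Hausdorff;
\item[(c)] $\sigma$-compact, metrisable and open, but not locally compact.
\end{itemize}
\end{thm}

In each case we give a groupoid $\Ga$, with $\phi=0$, and a twist $\Si$ over it such that no $\Si[\cU]$ has a weight one representation. This proves the theorem. Indeed, let $\cG=\Ga\sqcup\Ga$, with the involution exchanging the two copies. Let $\overline\Si$ be $\Si$ with the conjugate circle action. Then $(\Si\sqcup\overline\Si)\rtimes\ZZ_2$ is a $\phi$-twist over $\cG\rtimes\ZZ_2$ that restricts to $\Si$. By Proposition~\ref{pro:DD}, its class is not realised by any bundle.

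\begin{ex}[Case (a)]\label{ex:aleph}
Let $I$ be a discrete set of cardinality $\aleph_2$. Let $D$ be the discrete set of its three-element subsets, and $D^+=D\cup\{\infty\}$ the one-point compactification. The set
\[
\Ga=\{(h,d,k)\in I\times D^+\times I\mid h=k,\text{ or }d=\infty,\text{ or }h,k\in d\}
\]
is closed in $I\times D^+\times I$. With the product $(h,d,k)(k,d,l)=(h,d,l)$, it is a locally compact equivalence relation on $I\times D^+$.

Give the composable pair $((h,d,k),(k,d,l))$ the value $-1$ if $d=\{h,k,l\}$, and $1$ otherwise. This function is continuous, since for fixed $h,k,l$ it differs from $1$ at no more than one point, which is isolated. It is a normalised cocycle: given a sequence of four elements of a three-element set, either none or exactly two of its subsequences of length three have distinct terms. Let $\Si$ be the associated twist.

Suppose that $\Si[\cU]$ has a weight one representation. For each $h$ choose a member of $\cU$ containing $(h,\infty)$. This gives a weight one representation of the restriction of $\Si$ to a neighbourhood of $I\times\{\infty\}$. Let $u_{hk}(d)$ be the unitary attached to $(h,d,k)$. The cocycle is trivial over $\infty$, so there are unit vectors $v_h$ with $u_{hk}(\infty)v_k=v_h$ for all $h,k$. Extend each $v_h$ to a continuous section $d\mapsto v_h(d)$ near $\infty$.

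By continuity, for $h\neq k$ there is a finite set $N(h,k)\subset I$, containing $h$ and $k$, with the following property. If $l\notin N(h,k)$ and $d=\{h,k,l\}$, then $u_{hk}(d)$, $v_h(d)$ and $v_k(d)$ are defined, and
\begin{equation}\label{eq:free}
\|v_h(d)\|>\tfrac12,\qquad\|u_{hk}(d)v_k(d)-v_h(d)\|<\tfrac14.
\end{equation}

We now use Kuratowski's free set argument~\cite{Kur}. Take disjoint subsets $I_0,I_1,I_2$ of $I$ with $|I_n|=\aleph_n$. Choose $l\in I_2$ outside all the sets $N(h,k)$ with $h\in I_0$ and $k\in I_1$. Then choose $k\in I_1$ outside all the sets $N(h,l)$ with $h\in I_0$. Finally choose $h\in I_0$ outside $N(k,l)$.

At $d=\{h,k,l\}$, the inequalities~\eqref{eq:free} hold for each of the pairs $(h,k)$, $(k,l)$ and $(h,l)$. So $\|u_{hk}u_{kl}v_l-v_h\|<1/2$ and $\|u_{hl}v_l-v_h\|<1/4$ at $d$. But $u_{hk}(d)u_{kl}(d)=-u_{hl}(d)$. Hence $2\|v_h(d)\|<3/4$, contradicting~\eqref{eq:free}.
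\end{ex}

\begin{ex}[Case (b)]
Let $\Ga$ be the quotient of the group bundle $\RR\times\ZZ_2$ in which $(t,1)$ is identified with $(t,0)$ for $t\neq0$. Let $\Si$ be the quotient of $\RR\times\ZZ_2\times\uc$ in which $(t,1,z)$ is identified with $(t,0,\operatorname{sgn}(t)z)$ for $t\neq0$.

A weight one representation of $\Si[\cU]$ gives one of $\Si$ over a neighbourhood of $0$. Take a continuous section $\xi$ with $\xi(0)\neq0$. Its coefficient along the continuous path $t\mapsto[t,1,1]$ equals $\operatorname{sgn}(t)\|\xi(t)\|^2$ for $t\neq0$, and cannot be continuous at $0$. A related obstruction to actions of non-Hausdorff groupoids is given by Buss and Meyer~\cite[Theorem 7.1]{BM}.
\end{ex}

\begin{ex}[Case (c)]
We use a generalised Heisenberg group, in the spirit of Megrelishvili~\cite{Meg}. Let $\Ga$ be the additive group of pairs $(x,y)$ of finitely supported real sequences, with the norm $\|x\|_1+\|y\|_\infty$. Let $\Si$ be defined by the continuous cocycle $((x,y),(x',y'))\mapsto e^{i\langle y,x'\rangle}$. A weight one representation gives strongly continuous unitary representations $A$ and $B$ of the two factors, with
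\[
B(y)A(x)=e^{i\langle y,x\rangle}A(x)B(y).
\]
Fix a unit vector $\xi$, and let $(e_n)$ be the standard basis of the space of sequences. For small $t\in(0,1)$, all the operators $A_n=A(te_n)$ and $B_m=B(te_1+\dots+te_m)$ move $\xi$ by at most $1/4$. Let $A_\infty$ and $B_\infty$ be their weak operator limits along a free ultrafilter. Then $\|A_\infty B_\infty\xi-\xi\|\leq1/2$.

We have $B_mA_n=e^{it^2}A_nB_m$ for $m\geq n$, and $B_mA_n=A_nB_m$ for $m<n$. Taking the iterated limits in both orders gives $e^{it^2}A_\infty B_\infty=B_\infty A_\infty=A_\infty B_\infty$. So $A_\infty B_\infty=0$, a contradiction.
\end{ex}

\begin{rem}
The groupoid of Example~\ref{ex:aleph} is a union of $\aleph_2$ compact sets. We do not know whether $DD$ is surjective for all locally compact groupoids that are unions of $\aleph_1$ compact sets.
\end{rem}

\appendix

\section{Second countable quotients}

The following lemma is of Kakutani--Kodaira type. For groupoids with Haar systems, such quotients were constructed by Austin and Georgescu~\cite{AG}. We give a short proof that does not use openness.

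\begin{lem}\label{lem:quotient}
Let $\Si$ be a $\sigma$-compact locally compact groupoid and $f_0:\Si\To\CC$ a continuous function. There are an lcsc groupoid $\Si'$ and a proper continuous surjective homomorphism $q:\Si\To\Si'$ through which $f_0$ factors.
\end{lem}

\begin{proof}
Fix a proper continuous function $\ell:\Si\To[0,\infty)$, and put $K_n=\{\ell\leq n\}$. For a finite set $F$ of continuous real functions on $\Si$, put $d_F(g,h)=\max_{f\in F}|f(g)-f(h)|$. Given $F$ and $n\ge1$, there is a finite set $F'$ with the following two properties.
\begin{itemize}
\item[(i)] Let $(g,h)$ and $(g',h')$ be composable pairs in $K_n$. If $d_{F'}(g,g')=d_{F'}(h,h')=0$, then $d_F(gh,g'h')<1/n$.
\item[(ii)] Let $g_1,g_2,g_3\in K_n$. If $d_{F'}(s(g_1),r(g_2))=d_{F'}(s(g_2),r(g_3))=0$, then there is a composable triple $(h_1,h_2,h_3)$ with $d_F(g_i,h_i)<1/n$ for all $i$.
\end{itemize}
Indeed, in each case the tuples violating the conclusion form a compact set. Each of them has a neighbourhood on which a single continuous function makes the hypothesis fail, and finitely many of these neighbourhoods cover the set.

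Closing off in countably many steps, we find a countable set $F_\infty$ containing $\ell$, $\operatorname{Re}f_0$ and $\operatorname{Im}f_0$, stable under composition with $r$, $s$ and inversion, and containing a suitable $F'$ for every finite $F\subset F_\infty$ and every $n$. Let $q:\Si\To\RR^{F_\infty}$ be the evaluation map, and $\Si'=q(\Si)$. Since $\ell\in F_\infty$, the map $q$ is proper and $\Si'$ is lcsc. In particular, $q$ is a quotient map onto $\Si'$. So $r$, $s$ and inversion descend to continuous maps on $\Si'$.

Apply (ii) with $n\to\infty$ and with finite sets $F\ni\ell$ increasing to $F_\infty$. The triples obtained stay in a compact set. Taking a cluster point, we see that every composable triple of $\Si'$ lifts to a composable triple of $\Si$. The same then holds for pairs, so $\Si^{(2)}\To\Si'^{(2)}$ is a proper surjection. By (i), multiplication descends to a map $\Si'^{(2)}\To\Si'$, which is therefore continuous. The groupoid axioms for $\Si'$ follow by lifting.
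\end{proof}

\end{document}
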